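# Shrinking reachable sets: a short proof of exponential convergence for mean-field jump equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monmarché proved that a Markov process perturbed by weakly nonlinear jumps has a unique, exponentially attracting equilibrium under Lyapunov and local Doeblin conditions. We give a short, self-contained proof with the same hypotheses and constants, and without couplings. We treat the law in the jump mechanism as a free control and form a decreasing sequence of reachable sets. Their diameters satisfy a $2\times2$ linear recursion, so they shrink to a point, which is the equilibrium. The proof also improves the admissible nonlinearity from quadratic to linear in the Doeblin constant, which is the optimal order. A final, independent section gives a short proof of the companion theorem for particle systems.

## 1. The theorem

Let $(P_t)$ be a conservative Feller semigroup on a Polish space $E$. For each probability measure $\nu$ we are given a jump rate $0\le\lambda_\nu(x)\le\lambda$ and a Markov kernel $Q_\nu(x,\cdot)$. As is implicit in [M], they are measurable in $(\nu,x)$. Put
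$$J_\nu=\lambda_\nu Q_\nu+(\lambda-\lambda_\nu)\,\mathrm{Id},$$
a positive kernel of mass $\lambda$. Kernels act on measures from the right.

A *path* is a measurable family $\mu=(\mu_t)_{t\ge0}$ of probability measures. The process driven by $\mu$ follows $P$ between the rings of a Poisson clock of rate $\lambda$. At a ring at time $s$ it moves according to $J_{\mu_s}/\lambda$. Conditioning on the ring times gives its transition kernels:
$$R^\mu_{s,t}=e^{-\lambda(t-s)}\sum_{k\ge0}\int_{s<t_1<\dots<t_k<t}P_{t_1-s}J_{\mu_{t_1}}P_{t_2-t_1}\cdots J_{\mu_{t_k}}P_{t-t_k}\,dt_1\cdots dt_k. \tag{1}$$
The term $k=0$ of the sum is $P_{t-s}$, and $R^\mu_{s,u}R^\mu_{u,t}=R^\mu_{s,t}$. As in [M], a *solution* of the mean-field equation is a path $m$ with $m_t=m_0R^m_{0,t}$ for all $t$. An *equilibrium* is a constant solution.

Fix a measurable $V:E\to[1,\infty)$. For a signed measure $\sigma$, write $\|\sigma\|=|\sigma|(E)$ and $\|\sigma\|_V=|\sigma|(V)$. The set $\mathcal P_V$ of probability measures with $\nu(V)<\infty$ is complete for $\|\cdot\|_V$.

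Fix constants $\theta\ge0$, $\rho,T>0$, $\rho_*\in\mathbb R$, $\alpha\in(0,1]$, $\eta\in[0,1)$ and $M,\gamma\ge1$. Set
$$K=\frac M{1-\eta},\quad B=K+1,\quad r=\rho(1-\eta),\quad a=e^{-\rho T},\quad \varepsilon=\alpha e^{-\lambda T},\quad \omega=\rho_*+\lambda(\gamma-1).$$
The following hypotheses are Assumption 4 of [M], where $T,\lambda,\gamma$ are called $t_0,\lambda_*,\gamma_*$.

- **(H1)** $R^\mu_{0,t}V\le e^{-\rho t}V+\rho\int_0^te^{\rho(s-t)}(\eta\mu_s(V)+M)\,ds$ for every path $\mu$.
- **(H2)** $P_tV\le e^{\rho_*t}V$, and $Q_\nu(x,\cdot)$ is carried by $\{V\le\gamma V(x)\}$.
- **(H3)** $\|J_\nu(x,\cdot)-J_{\nu'}(x,\cdot)\|\le\theta\|\nu-\nu'\|_V$ for $x\in E$ and $\nu,\nu'\in\mathcal P_V$.
- **(H4)** $\|(\delta_x-\delta_y)P_T\|\le2(1-\alpha)$ whenever $V(x)+V(y)\le8B$.

Since $P_tV\ge1$ for all $t$, (H2) forces $\rho_*\ge0$, and hence $\omega\ge0$.

**Theorem A** (Monmarché [M, Theorem 3]). *Assume (H1)–(H4), and set*
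$$\beta=\frac{2(1-a)B}{\varepsilon},\qquad \kappa=\max\Big\{\frac{1+a}2,\ 1-\frac\varepsilon2\Big\}, \tag{2}$$
$$C_*=2\theta\gamma(1+\beta)Be^{\omega T}\int_0^Te^{(\rho+\theta\gamma)Bs}\,ds,\qquad \tilde\kappa=\max\{e^{-rT},\ \kappa+C_*\}.$$
*If $\tilde\kappa<1$, there is a unique equilibrium $\pi$ in $\mathcal P_V$, and $\pi(V)\le K$. For every $m_0\in\mathcal P_V$ and $t\ge0$, the solution starting from $m_0$ satisfies*
$$\|m_t-\pi\|_V\le2(\beta+B)\,\tilde\kappa^{\,t/T-1}\,m_0(V).$$

We prove a stronger statement.

**Theorem B.** *Assume (H1)–(H4). Let $b>0$ and $q<1$ satisfy*
$$q\ \ge\ \max\Big\{e^{-rT},\ \ 1-\varepsilon+\frac{(1-a)B}b,\ \ a+\frac{b\varepsilon}{4B}+\theta T(b+\gamma B)\Big\}. \tag{3}$$
*Then all conclusions of Theorem A hold with $(b,q)$ in place of $(\beta,\tilde\kappa)$.*

Theorem A is the case $(b,q)=(\beta,\tilde\kappa)$. Indeed, for $b=\beta$ the last two entries in (3) are $1-\varepsilon/2$ and $(1+a)/2+\theta T(\beta+\gamma B)$, and
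$$\theta T(\beta+\gamma B)\le\theta T\gamma(1+\beta)B\le C_*.$$

## 2. Earlier work and what is new

To my knowledge, the only earlier proof of Theorem A in this generality is the one in [M]. It uses:

- a coupling representation of the weighted norm and a coupling by Markov bridges (Lemmas 1 and 2);
- a merge/split coupling of two nonlinear processes (Proposition 2);
- a weighted estimate of the splitting time (Lemma 3);
- well-posedness and a Lipschitz bound for the nonlinear flow (Theorem 2 and Lemma 4);
- the Hairer–Mattingly contraction argument [HM] (Lemma 5), followed by Banach's theorem for the time-$T$ map.

Butkovsky [Bu] had earlier used a similar contraction strategy for McKean–Vlasov diffusions. Cañizo–Yoldaş [CY] and Evans–Yoldaş [EY] treat particular jump models by combining a Doeblin or Harris theorem with Duhamel's formula, and they construct the nonlinear equilibrium separately. For linear chains, Cañizo and Mischler [CM, §3] reduce Harris's theorem to two linear inequalities between $\|\cdot\|$ and $\|\cdot\|_V$. We borrow their device and the standard Duhamel formula, and prove both below.

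The new step is to apply these inequalities to the **diameters of nested sets of laws**, with the initial law and the driving path ranging over the same set. The nonlinear error during a time step is then bounded by the current diameter by definition, so no stability estimate for the nonlinear flow is needed. The same sets produce the equilibrium and the rate of convergence. No coupling is constructed and no ergodic theorem is invoked. Even the existence of solutions is not used, although we include its short proof. Iterating a set of kernels on a set of laws is familiar from Markov set-chains [H]. Here the set of kernels shrinks along with the set of laws.

Condition (3) also improves on that of [M], as Section 4 shows.

## 3. Proof of Theorem B

### Step 1. Moments

For $\ell\ge K$, let $\mathcal B_\ell=\{\nu\in\mathcal P_V:\nu(V)\le\ell\}$, a closed set. Let $\mu$ be a path in $\mathcal B_\ell$. Since $\eta\ell+M\le\ell$, (H1) and the inequality $|\sigma R|\le|\sigma|R$ give
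$$\|\sigma R^\mu_{s,t}\|\le\|\sigma\|,\qquad \|\sigma R^\mu_{s,t}\|_V\le e^{-\rho(t-s)}\|\sigma\|_V+(1-e^{-\rho(t-s)})\,\ell\,\|\sigma\|. \tag{4}$$
In particular, $R^\mu_{s,t}$ preserves $\mathcal B_\ell$.

Taking $\mu\equiv\delta_x$ and $t\to\infty$ in (H1) gives $\inf V\le\eta V(x)+M$ for every $x$. Thus $\inf V\le K<B$, and $\mathcal B_B$ is nonempty.

Let $m$ be a solution with $m_0\in\mathcal P_V$. By (1) and (H2), $m_t(V)\le e^{\omega t}m_0(V)$. So $f(t)=e^{\rho t}(m_t(V)-K)$ is locally bounded, and (H1) gives $f(t)\le f(0)+\rho\eta\int_0^tf$. By Gronwall's lemma,
$$m_t(V)\le K+e^{-rt}(m_0(V)-K). \tag{5}$$

### Step 2. One time step

*Changing the driving path.* Telescope the products in (1), and call $s$ the time at which the difference of the two jump kernels appears. The series converges absolutely in total variation, and summing over the ring times before and after $s$ gives Duhamel's formula:
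$$R^\mu_{0,t}-R^{\mu'}_{0,t}=\int_0^tR^{\mu'}_{0,s}\,(J_{\mu_s}-J_{\mu'_s})\,R^\mu_{s,t}\,ds.$$
Suppose that $\nu$ and the paths $\mu,\mu'$ lie in $\mathcal B_\ell$. Put $h_s=\|\mu_s-\mu'_s\|_V$ and $\sigma_s=\nu R^{\mu'}_{0,s}(J_{\mu_s}-J_{\mu'_s})$.

The measure $(J_{\mu_s}-J_{\mu'_s})(x,\cdot)$ has norm at most $\theta h_s$ and is carried by $\{V\le\gamma V(x)\}$. Since $\nu R^{\mu'}_{0,s}\in\mathcal B_\ell$, we get $\|\sigma_s\|\le\theta h_s$ and $\|\sigma_s\|_V\le\theta\gamma\ell h_s$. By (4), $\sigma_sR^\mu_{s,t}$ satisfies the same two bounds. Therefore
$$\|\nu(R^\mu_{0,t}-R^{\mu'}_{0,t})\|\le\theta\int_0^th_s\,ds,\qquad \|\nu(R^\mu_{0,t}-R^{\mu'}_{0,t})\|_V\le\theta\gamma\ell\int_0^th_s\,ds. \tag{6}$$

*Changing the initial law.* By (1), $R^\mu_{0,T}$ is $e^{-\lambda T}P_T$ plus a positive kernel of mass $1-e^{-\lambda T}$. Hence, for all $x,y$,
$$\|(\delta_x-\delta_y)R^\mu_{0,T}\|\le2(1-\varepsilon)+\frac{\varepsilon}{4B}\big(V(x)+V(y)\big).$$
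This follows from (H4) if $V(x)+V(y)\le8B$, and otherwise the right side exceeds $2$.

Let $\sigma\ne0$ have total mass zero. Integrate the last inequality against $\sigma^+(dx)\sigma^-(dy)/\sigma^+(E)$, which has marginals $\sigma^\pm$ and mass $\|\sigma\|/2$. This gives
$$\|\sigma R^\mu_{0,T}\|\le(1-\varepsilon)\|\sigma\|+\frac\varepsilon{4B}\|\sigma\|_V. \tag{7}$$

### Step 3. The reachable sets shrink to a point

Define
$$\mathcal C_0=\mathcal B_B,\qquad \mathcal C_{n+1}=\overline{\{\nu R^\mu_{0,T}:\ \nu\in\mathcal C_n,\ \mu\text{ a path in }\mathcal C_n\}},$$
with closure in $\|\cdot\|_V$. These sets are nonempty. By Step 1, $\mathcal C_1\subset\mathcal C_0$, and so $\mathcal C_{n+1}\subset\mathcal C_n$ by induction.

Let $u_n$ and $v_n$ be the diameters of $\mathcal C_n$ for $\|\cdot\|$ and $\|\cdot\|_V$. Taking the closure changes neither diameter. Apply (4), (6) and (7) to
$$\nu R^\mu_{0,T}-\nu'R^{\mu'}_{0,T}=(\nu-\nu')R^\mu_{0,T}+\nu'(R^\mu_{0,T}-R^{\mu'}_{0,T}).$$
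Both paths lie in $\mathcal C_n$, so $h_s\le v_n$ for every $s$. We obtain
$$\boxed{\begin{aligned}u_{n+1}&\le(1-\varepsilon)\,u_n+\Big(\frac\varepsilon{4B}+\theta T\Big)v_n,\\ v_{n+1}&\le(1-a)B\,u_n+(a+\theta\gamma BT)\,v_n.\end{aligned}}$$
By (3), $bu_{n+1}+v_{n+1}\le q(bu_n+v_n)$. Since $u_0\le2$ and $v_0\le2B$,
$$v_n\le2(b+B)q^n. \tag{8}$$
By completeness, $\bigcap_n\mathcal C_n$ consists of exactly one point $\pi$.

### Step 4. This point is the equilibrium and attracts every solution

Write $R^\pi_t$ for the semigroup driven by the constant path $\pi$. The measure $\pi R^\pi_T$ lies in every $\mathcal C_n$, so it equals $\pi$. For any $s\ge0$, the measure $\pi R^\pi_s\in\mathcal C_0$ is then also fixed by $R^\pi_T$. By induction it lies in every $\mathcal C_n$, so it too equals $\pi$. Thus $\pi$ is an equilibrium, and (5) gives $\pi(V)\le K$.

Let $m$ be a solution with $m_0\in\mathcal P_V$, and define $s_0\ge0$ by $e^{rs_0}=m_0(V)$. By (5), $m_t\in\mathcal C_0$ for $t\ge s_0$. Since $m_{t+T}=m_tR^m_{t,t+T}$, induction gives
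$$m_t\in\mathcal C_n\qquad\text{for all }t\ge s_0+nT.$$
For $t\ge s_0$, (8) and $q\ge e^{-rT}$ now yield
$$\|m_t-\pi\|_V\le2(b+B)\,q^{(t-s_0)/T-1}\le2(b+B)\,q^{t/T-1}m_0(V).$$
For $t<s_0$ we have $e^{-rt}m_0(V)>1$, so (5) yields
$$\|m_t-\pi\|_V\le2K+e^{-rt}m_0(V)\le2B\,q^{t/T}m_0(V).$$
This proves the estimate for all $t$. Applied to a constant solution, it shows that $\pi$ is the only equilibrium in $\mathcal P_V$. ∎

**Existence and uniqueness of solutions.** Given $m_0\in\mathcal P_V$, put $\ell=\max\{K,m_0(V)\}$. By (5), every solution from $m_0$ is a path in $\mathcal B_\ell$. The map $(F\mu)_t=m_0R^\mu_{0,t}$ preserves such paths, and iterating (6) gives
$$\|(F^k\mu)_t-(F^k\mu')_t\|_V\le2\ell\,(\theta\gamma\ell t)^k/k!.$$
So the Picard iterates converge locally uniformly to the unique fixed point of $F$. With (5), this is Theorem 2 of [M].

## 4. The size of the admissible nonlinearity

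Taking $b$ slightly larger than $(1-a)B/\varepsilon$ shows that (3) holds for some $q<1$ whenever
$$\theta BT\Big(\frac1\varepsilon+\frac\gamma{1-a}\Big)<\frac34. \tag{9}$$
In contrast, $\tilde\kappa<1$ forces $2\theta\gamma\beta BT\le C_*<\varepsilon/2$, and hence
$$\theta<\frac{\varepsilon^2}{8\gamma(1-a)B^2T}.$$
As $\alpha\to0$ with the other constants fixed, Theorem A needs $\theta=O(\alpha^2)$, whereas (9) allows $\theta$ of order $\alpha$.

This order is optimal; compare the discrete-time examples in [Bu]. Take $E=\{-1,1\}$, $V\equiv1$, $\lambda=T=\rho=M=\gamma=1$ and $\eta=\rho_*=0$. Let $P$ flip the sign at rate $p\in(0,1/4]$. Add flips at rate $\lambda_\nu(x)=4p(-x\bar\nu)_+$, where $\bar\nu$ is the mean of $\nu$. Then (H1)–(H4) hold with $\alpha=1-e^{-2p}$ and $\theta=8p\sim4\alpha$. The mean of a solution satisfies $z'=2pz(1-2|z|)$, so there are three equilibria.

## 5. The companion theorem for particle systems

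This section is not needed for Theorems A and B. We keep the cost function of [M] and essentially its coupling. The simplification is that a change of measure replaces the longest estimate there (Lemma 8).

Let $E=\prod_{i=1}^NE_i$, with each $E_i$ Polish. Particle $i$ follows a conservative Feller semigroup $P^i$ between the rings of its own Poisson clock of rate $\lambda>0$. At a ring it moves according to $J_i(x,\cdot)/\lambda$, where $x$ is the current configuration and
$$J_i(x,\cdot)=\lambda_i(x)Q_i(x,\cdot)+(\lambda-\lambda_i(x))\delta_{x_i},\qquad 0\le\lambda_i\le\lambda.$$
Let $R_t$ be the resulting semigroup. Let $V_i\ge1$ be a measurable function of $x_i$, and put $V=\sum_iV_i$ and $D(x,y)=\#\{i:x_i\ne y_i\}$.

Assume $\eta\in[1/2,1)$. Keep $K,r,\varepsilon,\omega$ as before, but **in this section** set
$$c=\frac{2\eta}{1-\eta},\qquad B=2(1+c)K,\qquad a=e^{-rT/2},$$
and define $\beta,\kappa$ by (2). Assumption 7 of [M] states that, for every $i$:

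- **(P1)** $R_tV_i\le e^{-\rho t}V_i+\rho\int_0^te^{\rho(s-t)}(\eta R_sV/N+M)\,ds$.
- **(P2)** $P^i_tV_i\le e^{\rho_*t}V_i$, and $Q_i(x,\cdot)$ is carried by $\{V_i\le\gamma V_i(x)\}$.
- **(P3)** $\|J_i(x,\cdot)-J_i(y,\cdot)\|\le2\theta D(x,y)/N$ if $x_i=y_i$.
- **(P4)** $\|(\delta_{x_i}-\delta_{y_i})P^i_T\|\le2(1-\alpha)$ if $V_i(x)+V_i(y)\le8B$.

Let $\bar\rho$ be the optimal transport cost associated with
$$\sum_i\mathbf 1_{x_i\ne y_i}\Big(V_i(x)+V_i(y)+\frac{V(x)+V(y)}N\Big).$$

**Theorem C** ([M, Theorem 5]). *Assume (P1)–(P4). Put $\zeta=(\gamma+1)e^{\omega T}(e^{\theta T}-1)$ and $\hat\kappa=\kappa+(1+\eta)\zeta$. If $\hat\kappa<1$, then $(R_t)$ has a unique invariant probability measure $\pi$, and for $m_0\in\mathcal P_V$,*
$$\bar\rho(m_0R_t,\pi)\le\hat\kappa^{\lfloor t/T\rfloor}\big(N(2\beta+B)+(1+c)m_0(V)\big).$$

The rate $\hat\kappa$ is the one derived in the proof in [M]. The statement in the arXiv version misprints it, in particular with $\kappa+\kappa$ for $\kappa$.

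*Proof.* Put
$$W_i=V_i+cV/N,\qquad d_i(x,y)=\mathbf 1_{x_i\ne y_i}\big(2\beta+W_i(x)+W_i(y)\big),\qquad d=\sum_id_i.$$
Then $d$ dominates the cost defining $\bar\rho$, and $\sum_iW_i=(1+c)V$.

**Moments.** Summing (P1) and arguing as for (5) gives
$$R_tV\le NK+e^{-rt}(V-NK). \tag{10}$$
Substituting this in (P1), we get
$$R_TW_i\le e^{-\rho T}V_i+\big((1+c)a^2-e^{-\rho T}\big)\frac VN+(1+c)(1-a^2)K\le aW_i+(1-a)B. \tag{11}$$
The last step uses $(1+c)a^2\le e^{-\rho T}+ca$. This holds by convexity of the exponential, because $(1+c)r=\rho+cr/2$.

**Coupling.** Start copies $X,Y$ from $x,y$. Give them the same clocks, and attach an independent uniform mark $U\in[0,1]$ to each ring.

At time $0$, draw independently for each $i$ a pair of $P^i$-trajectories, to be used until the first ring of $i$. They are identical if $x_i=y_i$. Otherwise, couple their time-$T$ values maximally and draw the trajectories conditionally on these values.

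At a ring of $i$, let $x',y'$ be the current configurations. Couple the two new positions maximally, so that they differ only if $U\le\|J_i(x',\cdot)-J_i(y',\cdot)\|/(2\lambda)$. Then draw fresh $P^i$-trajectories, identical if the new positions agree.

Given the ring times and all earlier draws and marks, each draw for either copy has the law prescribed by its own dynamics. So both copies have semigroup $R$. Let $\mathcal G$ be the $\sigma$-field of the marked clocks, and let $k_j$ be the number of rings of $j$ in $[0,T]$. Applying (P2) along each trajectory and at each ring gives
$$\mathbb E[V_j(X_T)+V_j(Y_T)\mid\mathcal G]\le e^{\rho_*T}\gamma^{k_j}\big(V_j(x)+V_j(y)\big). \tag{12}$$
Write $w_i=W_i(x)+W_i(y)$ and $D=D(x,y)$.

**Coordinates with $x_i\ne y_i$.** Clock $i$ is silent on $[0,T]$ with probability $e^{-\lambda T}$. By (P4), the two positions therefore differ at time $T$ with probability at most $1-\varepsilon+\varepsilon w_i/(8B)$. With (11) and (2),
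$$\mathbb E\,d_i(X_T,Y_T)\le2\beta\Big(1-\varepsilon+\frac{\varepsilon w_i}{8B}\Big)+aw_i+2(1-a)B\le\kappa\,d_i(x,y). \tag{13}$$

**Coordinates with $x_i=y_i$.** Define an increasing $\mathcal G$-measurable set $S_t$ as follows. Initially $S_0=\{l:x_l\ne y_l\}$. An index outside the set joins it when its clock rings with mark $U\le\theta|S_{t-}|/(\lambda N)$. By (P3) and induction over the rings, $X_t$ and $Y_t$ agree outside $S_t$.

Fix $j$ and $g\ge1$. Under the probability measure $\mathbb P'=g^{k_j}e^{-\lambda(g-1)T}\,\mathbb P$, clock $j$ has rate $g\lambda$ on $[0,T]$, while the other clocks and all marks keep their laws. Thus $j$ joins at rate at most $g\theta|S_t|/N$, and any other index at rate at most $\theta|S_t|/N$.

Let $\tau$ be the time at which $j$ joins, with $\tau=\infty$ if $j\in S_0$. Then $f(t)=\mathbb E'[|S_t|\mathbf 1_{t<\tau}]$ satisfies $f(t)\le D+\theta\int_0^tf$, so $f(t)\le De^{\theta t}$. If $i\in S_T$, the first joining of $i$ or $j$ occurs by time $T\wedge\tau$. Hence
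$$\mathbb P'(i\in S_T)\le(1+g)\frac\theta N\int_0^Tf\le(1+g)(e^{\theta T}-1)\frac DN.$$
Use this with $g=1$ for the term $2\beta$ of $d_i$. For each term $V_j$ in $W_i$, use it with $g=\gamma$, together with (12). The result is
$$\mathbb E\,d_i(X_T,Y_T)\le\zeta\,\frac DN\,(2\beta+w_i).$$
The sum of these bounds over $i$ is at most
$$\zeta D\Big(2\beta+(1+c)\frac{V(x)+V(y)}N\Big)\le\zeta\,\frac{1+c}c\,d(x,y)\le(1+\eta)\zeta\,d(x,y).$$
Adding (13) gives $\mathbb E\,d(X_T,Y_T)\le\hat\kappa\,d(x,y)$.

**Conclusion.** The coupling can be chosen measurably in $(x,y)$, so we may iterate it. For $\nu,\nu'\in\mathcal P_V$, this couples $\nu R_{nT}$ and $\nu'R_{nT}$ with
$$\frac1N\|\nu R_{nT}-\nu'R_{nT}\|_V\le\mathbb E\,d(X_{nT},Y_{nT})\le\hat\kappa^n\big(2N\beta+(1+c)(\nu(V)+\nu'(V))\big). \tag{14}$$
The first inequality uses $\mathbf 1_{x\ne y}(V(x)+V(y))\le Nd(x,y)$.

Take $\nu'=\nu R_s$, whose moment is bounded uniformly in $s$ by (10). Then (14) shows that $\nu R_t$ is Cauchy as $t\to\infty$. Its limit $\pi$ is invariant, does not depend on $\nu$, and satisfies $\pi(V)\le NK$. Since $\delta_xR_t\to\pi$ for every $x$, dominated convergence excludes any other invariant probability measure. Finally, the stated bound is (14) with $n=\lfloor t/T\rfloor$, $\nu=m_0R_{t-nT}$ and $\nu'=\pi$, because then $\nu(V)+\nu'(V)\le m_0(V)+2NK$. ∎
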